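\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\ff{\mathcal F}
\def\ee{\mathcal E}
\def\oo{\mathcal O}
\def\LL{\mathcal L}
\def\mm{\mathfrak m}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Unirational Partial Differential Curves and\\ the L\"uroth Problem for Two Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"uroth's theorem holds for ordinary differential fields, but Kolchin showed in 1944 that it fails for two derivations. We find all the counterexamples over a field of characteristic zero with two independent commuting derivations. Every unirational differential curve over such a field is birational to the affine line, to a linear curve modulo a group of constant scalars, or to the single curve $q_y=p_{xxx}+2qp_x+q_xp$. Consequently, it has a parametrization whose parameter is determined by the point up to a M\"obius transformation. We show that this is false for three derivations, and we determine which of the curves are stably rational.
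\end{abstract}

\section{Introduction}

An algebraic curve which admits a rational parametrization is birational to the line. Ritt and Kolchin extended this theorem of L\"uroth to one derivation: every differential field $K$ with $\ff\subsetneq K\subseteq\ff\langle u\rangle$ is generated by a single element \cite{Ritt,K47}. Their theorem underlies Gao's method of proper re-parametrization \cite{Gao} and the theory of unirational differential curves of Fu and Li \cite{FuLi}. Fu and Li characterized the unirational linear curves, and they asked which nonlinear differential curves can be parametrized. The analytic form of this question is Monge's problem, which Hilbert \cite{Hilbert} and Cartan \cite{Cartan} studied for one arbitrary function of one variable.

Much less is known for partial differential equations. Kolchin \cite{K44} observed that $\ff\langle u_x,u_y\rangle$, the function field of the curve $a_y=b_x$, is not a simple extension of $\ff$. So there are unirational curves other than the line, and the L\"uroth problem becomes the problem of finding them. Goursat \cite{Goursat} considered Monge's problem in two independent variables. Homogeneous linear systems are well understood: such a system has a linear parametrization exactly when its module is torsion-free (see \cite{CQR}). The closest earlier result is that of Li and Wei \cite{LiWei}, who characterized the simple subextensions of $\ff\langle u\rangle$ by a differential dimension polynomial. To our knowledge, the remaining subextensions have not been described.

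In this paper, we describe them for two derivations which are independent over $\ff$. Our main result, Theorem \ref{th-main}, says that every differential field $K$ with $\ff\subsetneq K\subseteq\ff\langle u\rangle$ is isomorphic to one of the following:
\begin{itemize}
\item[(I)] the field $\ff\langle v\rangle$;
\item[(II)] the field $\ff\langle Pv:P\in W\rangle$, where $W$ is a non-principal left ideal of linear differential operators over $\ff$, or its subfield of invariants under the $n$-th roots of unity or under all nonzero constant scalars;
\item[(III)] the function field of the curve
\begin{equation}\label{eq-schwarz}
q_y=p_{xxx}+2qp_x+q_xp,
\end{equation}
which is parametrized by $p=v_y/v_x$ and $q=v_{xxx}/v_x-\frac32(v_{xx}/v_x)^2$.
\end{itemize}
There is no restriction on the number, orders or degrees of the generators of $K$. Thus, apart from quotients by scalars, only one system in two independent variables has a rational scalar potential without being birationally linear. It is the compatibility condition familiar from the KdV hierarchy.

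The proof examines the second derivative of a parametrization. Orders of derivatives impose strong restrictions on it, as they do in Hilbert's argument \cite{Hilbert}. We show that its leading term is either removable or defines a bracket on a finite-dimensional space of polynomials. The possible brackets parallel Lie's list of translation, affine and projective groups of the line. The first two cases give a flat connection, whose horizontal forms are the differentials of linear coordinates. The third gives (\ref{eq-schwarz}). We use the criterion of \cite{LiWei} for type (I), and we identify subfields through their isomorphisms, as is done in \cite{K47,LiWei}.

Section 2 fixes notation and proves three lemmas on left ideals. Section 3 reduces the problem to two cases, which are settled in Sections 4 and 5. Section 6 contains the classification and its consequences, and Section 7 lists open questions.

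\section{Basic notions and notation}

Let $\ff$ be a field of characteristic $0$ with commuting derivations $\delta_1,\delta_2$ which are linearly independent over $\ff$, such as $\mathbb Q(x,y)$. Any field with two commuting derivations acquires this property after $x$ and $y$ are adjoined. We use independence only through the fact that a nonzero differential polynomial does not vanish identically on $\ff$ \cite[Ch.~II, \S6]{K73}. We write $a_x=\delta_1a$ and $a_y=\delta_2a$, and $\ee$ denotes a universal extension of the field under consideration. Put
\[L=\ff\langle u\rangle,\qquad u_\gamma=\delta^\gamma u\quad(\gamma\in\mathbb N^2),\qquad L_t=\ff(u_\gamma:|\gamma|\le t),\]
where $u$ is a differential indeterminate. We shall use two known results.

\begin{lemma}\label{lm-known}
\begin{enumerate}
\item[(1)] {\rm\cite[p.~726]{K42}} Let $K'$ be a finitely generated differential extension of $K$. An element of $K'$ belongs to $K$ if and only if it is fixed by every differential $K$-isomorphism of $K'$ into $\ee$.
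\item[(2)] {\rm\cite[Theorem 3.1]{LiWei}} Let $\ff\subsetneq K\subseteq L$ be a differential field. Suppose that for some $s$ and all large $t$, the transcendence degree of $KL_t$ over $K$ is $\binom{t+2}2-\binom{t+2-s}2$. Then $K=\ff\langle v\rangle$ for some $v$.
\end{enumerate}
\end{lemma}

For a differential field $K\supseteq\ff$, let $D_K=K[\delta_1,\delta_2]$. This is a Noetherian domain. The space $\Omega_K=\Omega_{K/\ff}$ of K\"ahler differentials is a $D_K$-module with $\delta_i(da)=d(\delta_ia)$, and $da$ is a torsion element exactly when $a$ is differentially algebraic over $\ff$ \cite{Johnson}. For $K\subseteq K'$, the map $K'\otimes_K\Omega_K\to\Omega_{K'}$ is injective, with cokernel $\Omega_{K'/K}$.

Write $D=D_L$, and identify $D$ with $\Omega_L$ by $\delta^\gamma\leftrightarrow du_\gamma$. Let $D_t$ consist of the elements of order at most $t$. The principal symbol $\sigma(\theta)$ of $\theta\in D$ belongs to $S=\gr D=L[\xi_1,\xi_2]$. Put $\mm=(\xi_1,\xi_2)$.

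Unmarked tensor products are over $L$, and both $\delta_i$ and $\xi_i$ act on them by the Leibniz rule. Recall that $X\otimes D$ is a free $D$-module for every $D$-module $X$, and that the same holds with $S$ in place of $D$. We filter $D\otimes D$ by total order. Then
\[\gr(D\otimes D)=S\otimes S=L[\xi,\eta]=L[\zeta][\xi],\qquad \zeta=\xi+\eta,\]
where $S$ acts through $\zeta$. In particular, the $\delta^\gamma\otimes1$ form a basis of $D\otimes D$ compatible with the filtration. We write $\Sym^2$ for symmetric tensors, $a\odot b=a\otimes b+b\otimes a$, and $a\wedge b=a\otimes b-b\otimes a$. The map
\[\nabla:\Omega_L\to\Omega_L\otimes\Omega_L,\qquad\nabla\Big(\sum a_\gamma du_\gamma\Big)=\sum da_\gamma\otimes du_\gamma\]
is a connection which commutes with the $\delta_i$, and $\nabla\theta$ minus its transpose is $d\theta$.

We shall also need power series. After translating $u$ by an element of $\ff$, we may assume that any given finite set of nonzero elements of $L$ is regular and nonzero at the origin $u_\gamma=0$. Let $\oo=\bigcup_t\ff[[u_\gamma:|\gamma|\le t]]$, and let $\LL\supset L$ be its field of fractions. The maps $\delta_i$, $d$ and $\nabla$ extend to $\LL$ and $\LL\otimes\Omega_L$, and the maximal ideal of $\oo$ is a differential ideal. The formal Poincar\'e lemma and Frobenius theorem hold in $\oo$.

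Now let $I\ne0$ be a left ideal of $D$. Factoring out a greatest common divisor gives
\[\gr I=gJ,\qquad s=\deg g,\]
where $J$ is a graded ideal of finite codimension in $S$. The ideal $I$ is principal exactly when $J=S$. Put $Q=S/J$ and $\hat g=g(\xi)g(\eta)$, and let $r_0$ be the least degree of a nonzero element of $J$. The \emph{level} of an element of $D$ is its order minus $s$, and $I_r=I\cap D_{r+s}$. Since $Q$ has finite length, we have the following standard facts, the second by graded local duality:
\begin{gather}
\text{every homomorphism from $J$ to a free $S$-module has the form }j\mapsto j\beta;\label{eq-hom}\\
\Ext^1_S(J,S)=\Ext^2_S(Q,S)\text{ vanishes in degrees}\ge-1.\label{eq-ext}
\end{gather}

Choose $\theta_k\in I$ whose symbols $gj_k$ generate $gJ$, and put $r_k=\deg j_k$. We obtain a presentation
\[0\to R\to P=\bigoplus De_k\xrightarrow{\ \pi\ }I\to0,\qquad\pi(e_k)=\theta_k.\]
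Give $e_k$ the level $r_k$ and $R$ the induced filtration. Then $0\to\gr R\to\gr P\to J\to0$ is exact, and $\gr R$ and $R$ are free. A $D$-linear map from $P$, $R$ or $I$ to a filtered module has \emph{degree at most $t$} if it sends elements of level at most $r$ to elements of order at most $r+t$. It then induces an $S$-linear map of graded modules, its \emph{symbol in degree $t$}.

In the next three lemmas, $I$ is not principal.

\begin{lemma}\label{lm-extend}
Let $H:P\to D\otimes D$ have degree at most $2s+t$. Suppose that $H|_R$ has degree at most $2s+d$, where $d\le t$, and that its symbol in this degree is $\hat g\,o$ with $o:\gr R\to S\otimes S$. Then $o$ extends to $\gr P$ in each of the following cases:
\begin{enumerate}
\item[(1)] $t\le d+1$;
\item[(2)] $t=0$, and $o$ takes values in $J\otimes J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $n=t-d$ and $E=\Ext^1_S(J,S)$. Consider the maps $\varphi:P\to D$ of degree at most $k+n$ such that $\varphi|_R$ has degree at most $k$. The classes of the symbols of these restrictions in degree $k$ form a subgroup $E'_k\subseteq E_k$. Composing $\varphi$ with right multiplications shows that $E'=\bigoplus E'_k$ is a submodule of $E$.

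We have $E'_k=0$ for $k<-n$. Indeed, if such a $\varphi$ had degree greater than $k$, its leading symbol would be a nonzero homomorphism $J\to S$ of negative degree, contrary to (\ref{eq-hom}). So $\varphi$ has degree at most $k$, and it defines the zero class.

Now $\Ext^1_S(J,S\otimes S)=E[\xi]$. Expanding $H$ in the basis $\delta^\gamma\otimes1$ gives $\hat g[o]\in E'[\xi]$. As a polynomial in $\xi$ over $L[\zeta]$, $\hat g=g(\xi)g(\zeta-\xi)$ has leading form $\pm g(\xi)^2$, whose coefficients lie in $L$. It is therefore not a zero divisor on $(E/E')[\xi]$, and $[o]\in E'[\xi]$.

In case (1), $E'=0$ by (\ref{eq-ext}). In case (2), $[o]$ has degree $-n$, so it is an element $\kappa\in E'$ independent of $\xi$. The substitution $\eta=0$ is an $S$-linear map $S\otimes S\to S$ which sends $[o]$ to $\kappa$. It annihilates $J\otimes J$, so $\kappa=0$.
\end{proof}

\begin{lemma}\label{lm-nonpos}
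Let $o:\gr R\to\Sym^2J$ be homogeneous of degree $d\le0$. If $o$ extends to a map $\gr P\to S\otimes S$, then it extends to a map $\gr P\to\Sym^2J$ of degree $d$.
\end{lemma}
\begin{proof}
Take a symmetric extension $B$ of degree $d$. Modulo $J\otimes S$, it induces a homomorphism $J\to Q\otimes S$. By (\ref{eq-hom}), this is $j\mapsto j(\zeta)\beta$, and $\beta\in L$ since $d\le0$. The map $e_k\mapsto B(e_k)-\beta j_k(\zeta)$ also extends $o$. Its values are symmetric and lie in $J\otimes S$, hence in $J\otimes J$.
\end{proof}

The last lemma is valid with any differential field in place of $L$.

\begin{lemma}\label{lm-rigid}
Let $X$ be a $D$-module, and let $\varphi:I\to X\otimes I$ be $D$-linear with $\varphi(I_r)\subseteq X\otimes I_r$ for all $r$. Then $\varphi(\theta)=c\otimes\theta$ for some $c\in X$ with $\delta_1c=\delta_2c=0$. In particular, every automorphism of $I$ is multiplication by a constant.
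\end{lemma}
\begin{proof}
Filter $X\otimes I$ by the second factor. By (\ref{eq-hom}), the symbol of $\varphi$ is $j\mapsto c\otimes j$ for some $c\in X$. The map $\psi(\theta)=\varphi(\theta)-c\otimes\theta$ lowers levels. Its symbol $\bar\psi:J\to X\otimes J$ of degree $-1$ satisfies
\[\bar\psi(\xi_ij)=\xi_i\bar\psi(j)+\delta_ic\otimes j.\]
Thus $j\mapsto\bar\psi(j)-\sum\delta_ic\otimes\partial j/\partial\xi_i$ is $S$-linear of degree $-1$, and so it vanishes. Hence, for each linear form $\lambda$ on $X$, the derivation $\sum\lambda(\delta_ic)\partial/\partial\xi_i$ preserves $J$. Since $J$ contains all forms of high degree but does not contain $1$, this derivation is zero. So $\delta_ic=0$ and $\psi$ is $D$-linear. It kills $I_{r_0}\neq0$. As $I$ has rank one and $X\otimes I$ is torsion-free, $\psi=0$.

An automorphism of $I$ changes all orders by the same amount, since $I$ has rank one. This amount is zero by bijectivity, so the first assertion applies with $X=L$.
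\end{proof}

\section{Unirational curves and the second derivative of a parametrization}

\begin{definition}
An irreducible differential variety over $\ff$ is a \emph{unirational differential curve} if its function field is isomorphic to a differential field $K$ with $\ff\subsetneq K\subseteq L$. Such an embedding is a \emph{parametrization}. The curve is \emph{rational} if $K\cong\ff\langle v\rangle$.
\end{definition}

\begin{example}\label{ex-models}
(1) For a $D_\ff$-module $W$, let $\ff(W)$ be the field of fractions of the symmetric algebra of $W$ over $\ff$. It is a differential field. For $n\ge0$ and $0\ne w_1\in W$, put
\[\ff(W)_n=\ff\big(w_1^n,\ w/w_1:w\in W\big).\]
This differential subfield does not depend on $w_1$. It consists of the invariants of the $n$-th roots of unity if $n>0$, and of all nonzero scalars if $n=0$. When $W$ is a nonzero left ideal, $\ff(W)\cong\ff\langle Pv:P\in W\rangle$, so all the $\ff(W)_n$ are unirational.

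(2) The elements $p=v_y/v_x$ and $q=v_{xxx}/v_x-\frac32(v_{xx}/v_x)^2$ satisfy (\ref{eq-schwarz}). The symbols of their differentials are $(\xi_2-p\xi_1)/v_x$ and $\xi_1^3/v_x$. Hence the $\delta^\gamma p$ and $\delta_1^iq$ are algebraically independent, and $\ff\langle p,q\rangle$ is the function field of (\ref{eq-schwarz}). We call this curve the \emph{Schwarzian curve}.
\end{example}

Until the end of Section 5, fix a differential field $\ff\subsetneq K\subseteq L$, and apply the notation of Section 2 to the left ideal $I=L\otimes_K\Omega_K$.

\begin{lemma}\label{lm-symbol}
After rescaling $g$, the symbols of the elements of $\Omega_K$ are the products $gj$, where $j$ runs through the homogeneous elements of an ideal $J_K\subseteq K[\xi]$, and $J=L\otimes_KJ_K$. The ideal $J_K$ does not depend on the parametrization. The curve is rational if and only if $J=S$.
\end{lemma}
\begin{proof}
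Any two nonzero elements $\theta,\theta'\in\Omega_K$ are dependent over $D$, hence over $D_K$. A relation $P\theta=P'\theta'$ gives $\sigma(\theta)/\sigma(\theta')=\sigma(P')/\sigma(P)\in K(\xi)$. These ratios depend only on the $D_K$-module $\Omega_K$. The symbols thus span the product of one element of $L(\xi)$ and a uniquely determined ideal $J_K\subseteq K[\xi]$ without a common factor. That element is a polynomial, because $J_K$ has no common factor over $L$ either. Symbols which are independent over $K$ remain so over $L$, which gives the first two assertions.

If $K$ is rational, then $\Omega_K$ is free, so $J=S$. Conversely, the transcendence degree of $KL_t$ over $K$ is the dimension of the image of $D_t$ in $\Omega_{L/K}=D/I$. If $\gr I=gS$, it has the form required in Lemma \ref{lm-known}(2).
\end{proof}

From now on we assume $J\ne S$. Then $r_0\ge1$ and $I\cap D_s=0$. We choose the $\theta_k$ in $\Omega_K$, so that our presentation comes from a presentation $0\to R_K\to P_K\to\Omega_K\to0$.

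\begin{lemma}\label{lm-integrable}
Let $D'\subseteq D$ be spanned over $L$ by some of the $du_\gamma$. If $\theta\in\Omega_K\cap D'$, then $d\theta\in I\wedge(I\cap D')$.
\end{lemma}
\begin{proof}
We have $d\theta\in\Lambda^2I$ and $d\theta\in D\wedge D'$. So its image in $\Lambda^2\big(I/(I\cap D')\big)\subseteq\Lambda^2(D/D')$ is zero.
\end{proof}

\begin{definition}
A $D$-linear map $H:P\to\Sym^2D$ is \emph{admissible} if $H(e_k)-\nabla\theta_k\in\Omega_K\otimes_K\Omega_K$ for all $k$. It is \emph{bounded} if $H(e_k)\in\Sym^2D_{r_k+s}$ for all $k$.
\end{definition}

If $H$ is admissible, then $H(z)-\nabla\pi(z)\in\Omega_K\otimes_K\Omega_K$ for all $z\in P_K$. In particular, $H(R_K)\subseteq\Sym^2_K\Omega_K$.

Bounded admissible maps exist. Indeed, Lemma \ref{lm-integrable} and linear algebra over $K$ give $d\theta_k=\sum_a\lambda_a\wedge\mu_a$, with $\lambda_a,\mu_a\in\Omega_K$ and $\mu_a$ of level at most $r_k$. The tensor $H(e_k)=\nabla\theta_k-\sum\lambda_a\otimes\mu_a$ is symmetric and lies in $D\otimes D_{r_k+s}$, hence in $\Sym^2D_{r_k+s}$.

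Our aim is to lower the degree of $H$ to $2s$. The next two lemmas describe what can prevent this.

\begin{lemma}\label{lm-lie}
Let $b\in K[\xi]$ be a form of degree $d$, with $1\le d\le r_0$. Suppose that $j(\zeta)(b(\xi)-b(\eta))=0$ in $Q\otimes Q$ for all $j\in J$. Then either $\mm b\subseteq J$, or $d=1$ and $J=(\ell)+\mm^3$ for a nonzero linear form $\ell$ over $K$.
\end{lemma}
\begin{proof}
Let $V\subset K[X,Y]$ consist of the polynomials killed by $j(\partial)$ for all $j\in J_K$. This graded space is dual to $K[\xi]/J_K$ and is stable under differentiation. Write $bf=b(\partial)f$. The hypothesis says that $V$ is closed under the bracket
\[[f,h]=(bf)h-(bh)f.\]
Suppose $\mm b\not\subseteq J$. Then some $f\in V_{d+1}$ has $bf\ne0$. Choose coordinates so that $bf=X$, and put $\rho=f/X$.

Let $n$ be the top degree of $V$, and let $0\ne h\in V_n$. The bracket $[f,h]$ has degree $n+1$, so it vanishes, and $h=\rho\cdot bh$. If $n\ge d+2$, then $[h,h_X]$ and $[h,h_Y]$ also vanish by degree. Then $\rho=h/(bh)$ is constant, whereas it has degree $d$. Hence $n=d+1$.

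If $h\in V$ has degree at most $d$, then $bh$ is constant, so $Xh\in V$. Taking $h=f_Y$, we find that $Xf_Y$ is $\rho$ times a linear form. So $f_Y/f$ is a polynomial in $Y$, and $f_Y=0$. Thus $f$ is proportional to $(bf)^{d+1}$. The same argument applies to every nonzero element of $V_{d+1}$. All these elements are divisible by $\rho$, which is proportional to $X^d$, so $V_{d+1}=KX^{d+1}$. Repeated multiplication by $X$ now gives $V\subset K[X]$. Therefore $r_0=1$, $d=1$, and $V$ is spanned by $1,X,X^2$.
\end{proof}

\begin{lemma}\label{lm-top}
Let $H:P\to\Sym^2D$ be bounded and of degree at most $2s+d$, with $d>0$. Suppose that its symbol in this degree maps $\gr R_K$ into $\hat g\Sym^2J_K$. Then the symbol is $\hat gB$, where $B$ is defined over $K$ and
\begin{equation}\label{eq-b}
B(e_k)\equiv j_k(\zeta)\,b(\xi)\pmod{J\otimes S}
\end{equation}
for a form $b\in K[\xi]$ of degree $d$. We may take $b=0$, or else $b\notin J$ and $d\le r_0$. Moreover, one of the following holds:
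\begin{enumerate}
\item[(1)] $\mm b\subseteq J$, and $B(e_k)-b\odot j_k\in\Sym^2J_K$ for all $k$;
\item[(2)] $d=1$, $b\notin J$, and $J=(\ell)+\mm^3$ for a nonzero linear form $\ell$ over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three modules $(S\otimes S)/(\hat g)$, $S\otimes S$ and $Q\otimes S$ are bigraded and free over $L[\zeta]$. In none of them is a nonzero element killed by all the $j_k(\eta)$. Looking at the component of highest degree in $\eta$, we obtain in each of them:
\begin{equation}\label{eq-bideg}
\text{if }\deg_\eta\big(j_k(\zeta)\beta\big)\le r_k+t\text{ for all }k,\text{ then }\deg_\eta\beta\le t.
\end{equation}
In the first two modules, the same holds for $\xi$.

Modulo $\hat g$, the symbol of $H$ vanishes on $\gr R$, so it is $e_k\mapsto j_k(\zeta)\beta$. By boundedness and (\ref{eq-bideg}), $\beta$ has degree at most $s$ in each of $\xi$ and $\eta$. It is homogeneous of degree $2s+d$, so $\beta=0$. Thus the symbol is $\hat gB$, where $B(e_k)$ has degree at most $r_k$ in each of $\xi$ and $\eta$.

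Apply a $K$-linear projection $L\to K$ to the coefficients of the $B(e_k)$. The resulting map agrees with $B$ on $\gr R_K$, so it differs from $B$ by $e_k\mapsto j_k(\zeta)\beta$, with $\beta\in S\otimes S$ of degree $d$. Again $\beta=0$ by (\ref{eq-bideg}). So $B$ is defined over $K$.

Modulo $J\otimes S$, the map $B$ vanishes on $\gr R$, and (\ref{eq-hom}) and (\ref{eq-bideg}) give (\ref{eq-b}). If $b\in J$, replace it by $0$. Otherwise, take $k$ with $r_k=r_0$. The component $b(\xi)j_k(\eta)$ is nonzero in $Q\otimes S$, so $d\le r_0$. The symmetry of $B$ then gives the hypothesis of Lemma \ref{lm-lie}. Finally, if $\mm b\subseteq J$, then $B(e_k)-b\odot j_k$ is symmetric and lies in $J\otimes S$, hence in $J\otimes J$.
\end{proof}

In case (1), we shall lift $gb$ to a form whose derivatives lie in $\Omega_K$. The obstructions are removed by a contraction like the one which defines the projective Weyl tensor.

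\begin{lemma}\label{lm-trace}
Suppose $n=\dim_LQ\ge2$. Let $c_1,c_2\in Q$ satisfy $\xi_1c_2=\xi_2c_1$, and make $E=Q\oplus L\epsilon$ an $S$-module by $\xi_i\epsilon=c_i$. If $J$ annihilates an element of $\epsilon\wedge1+\Lambda^2Q\subseteq\Lambda^2E$, then $c_i=\xi_ib'$ $(i=1,2)$ for some $b'\in Q$.
\end{lemma}
\begin{proof}
The element defines an $S$-linear map $Q\to\Lambda^2E$ of the form $f\mapsto\epsilon\wedge f+\varphi(f)$, where $\varphi\in\Hom_L(Q,\Lambda^2Q)$. Linearity means that $c_i\wedge f=\varphi(\xi_if)-\xi_i\varphi(f)$. The contraction
\[\tr:Q^*\otimes\Lambda^2Q\to Q,\qquad\lambda\otimes(a\wedge a')\mapsto\lambda(a')a-\lambda(a)a'\]
commutes with $\mathfrak{gl}(Q)$, and it sends the map $f\mapsto c\wedge f$ to $(n-1)c$. Hence $(n-1)c_i=-\xi_i\tr\varphi$.
\end{proof}

For $\alpha\in\Omega_L$, define $H_\alpha:P\to\Sym^2D$ by $H_\alpha(e_k)=\alpha\odot\theta_k$. The following dichotomy is the central step of the paper.

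\begin{theorem}\label{th-dichotomy}
If $K$ is not rational, then one of the following holds.
\begin{enumerate}
\item[(A)] There are an admissible $H$ and $\alpha\in\Omega_L$ such that $\delta_1\alpha,\delta_2\alpha\in\Omega_K$ and $H-H_\alpha$ has degree at most $2s$. Either $\alpha=0$, or $\alpha$ has positive level and symbol $gb$ with $b\notin J$.
\item[(B)] There is a bounded admissible $H$ of degree $2s+1$ to which case {\rm(2)} of Lemma \ref{lm-top} applies.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that (B) fails. By descending induction on $d\ge-2$, we construct an admissible $H$, a form $\alpha\in\Omega_L$ and forms $\omega_1,\omega_2\in\Omega_K$. With $a_i=\delta_i\alpha-\omega_i$ and $H'=H-H_\alpha$, they will satisfy:
\begin{enumerate}
\item[(i)] $H$ is bounded if $d>0$;
\item[(ii)] either $\alpha=\omega_1=\omega_2=0$, or $\sigma(\alpha)=gb$ with $b\notin J$ and $\max(d,0)<\deg b\le r_0$;
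\item[(iii)] $a_1$ and $a_2$ have level at most $d+1$;
\item[(iv)] $H'$ has degree at most $2s+\max(d,0)$, and $H'|_R$ has degree at most $2s+d$.
\end{enumerate}
For large $d$, take any bounded admissible $H$ and $\alpha=\omega_i=0$. We now pass from $d\ge-1$ to $d-1$.

For $\rho=\sum\rho_ke_k\in R_K$, put $\theta_{\rho,\gamma}=\sum_k\rho_k^{(\gamma)}\theta_k/\gamma!\in\Omega_K$, where $\rho_k^{(\gamma)}$ is the formal derivative of the operator $\rho_k$ with respect to $\delta_1,\delta_2$. The Leibniz formula gives $H_\alpha(\rho)=\sum_{\gamma\ne0}\delta^\gamma\alpha\odot\theta_{\rho,\gamma}$. For each $\gamma\neq0$, fix a factorization $\delta^\gamma=\delta^{\gamma'}\delta_i$ and put $a_\gamma=\delta^{\gamma'}a_i$. Since $\delta^\gamma\alpha-a_\gamma\in\Omega_K$,
\begin{equation}\label{eq-leibniz}
H'(\rho)+\sum_{\gamma\ne0}a_\gamma\odot\theta_{\rho,\gamma}\in\Sym^2_K\Omega_K.
\end{equation}
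Note that adding to $\alpha$ a form of level at most $d$ preserves (iii) and (iv).

\smallskip\noindent\emph{Step 1: lowering the level of the $a_i$ to $d$.}
We may assume $\alpha\ne0$, so that $\dim Q\ge2$. Let $\bar a_i$ be the symbol of $a_i$ at level $d+1$. Since $\delta_1a_2-\delta_2a_1\in\Omega_K$, we have $\xi_1\bar a_2-\xi_2\bar a_1=gC$, with $C\in J_K$ of degree $d+2$. Write $C=\xi_1c_2-\xi_2c_1$ with forms $c_i\in K[\xi]$ of degree $d+1$. Then $\bar a_i-gc_i=\xi_i\bar\varepsilon$ for a form $\bar\varepsilon$ of degree $s+d$. After subtracting a lift of $\bar\varepsilon$ from $\alpha$, we have $\bar a_i=gc_i$.

As $C\in J$, there is a homomorphism $c:\mm\to Q$ with $c(\xi_i)=c_i$. We also write $c$ for the induced map $\mm\otimes S\to Q\otimes S$. By (\ref{eq-leibniz}), the symbol of $H'|_R$ in degree $2s+d$ has the form $\hat g\,o$. For $\rho\in\gr R$, we have in $Q\otimes S$
\[o(\rho)=-\sum_kc\big(\rho_k(\zeta)-\rho_k(\eta)\big)j_k(\eta)=\sum_k\rho_k(\zeta)\,c\big(j_k(\zeta)-j_k(\eta)\big).\]
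The first equality follows from (\ref{eq-leibniz}) and Taylor's formula, and the second from $\sum\rho_kj_k=0$.

By Lemma \ref{lm-extend}(1), $o$ extends to a map $B:\gr P\to S\otimes S$, which we may take symmetric. The map $e_k\mapsto B(e_k)-c(j_k(\zeta)-j_k(\eta))\in Q\otimes S$ vanishes on $\gr R$. By (\ref{eq-hom}), there is $\beta\in Q\otimes S$ such that
\[B(e_k)=c\big(j_k(\zeta)-j_k(\eta)\big)+j_k(\zeta)\beta\quad\text{in }Q\otimes S.\]
In the notation of Lemma \ref{lm-trace}, the image of the right side in $E\otimes Q$ is $j_k(\zeta)(\epsilon\otimes1+\beta)$. The left side is symmetric, so the hypothesis of that lemma holds. Thus $c_i\equiv\xi_ib'\pmod J$. By linear algebra, we may take $b'$ in $K[\xi]$ and homogeneous of degree $d$.

Subtract a lift of $gb'$ from $\alpha$, and add to $\omega_i$ a lift of $g(c_i-\xi_ib')$ in $\Omega_K$. The new $a_i$ have level at most $d$.

\smallskip\noindent\emph{Step 2: lowering the degree.}
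By (\ref{eq-leibniz}) and Step 1, the symbol of $H'|_R$ in degree $2s+d$ is now $\hat g\,o$ with $o(\gr R_K)\subseteq\Sym^2J_K$.

Suppose $d>0$. Then $H'$ is bounded by (i) and (ii), and Lemma \ref{lm-top} applies to it. Denote by $B$ and $b''$ the resulting map and form. In case (2) of that lemma we have $d=r_0=1$, so $\alpha=0$ by (ii), and (B) holds. Hence we are in case (1). Add a lift of $gb''$ to $\alpha$, and add lifts of $g\xi_ib''$ in $\Omega_K$ to the $\omega_i$. Subtract from $H(e_k)$ a lift of $\hat g(B(e_k)-b''\odot j_k)$ in $\Sym^2_K(\Omega_K\cap I_{r_k})$. Then (i)--(iv) hold for $d-1$.

Suppose $d\le0$. By Lemmas \ref{lm-extend}(1) and \ref{lm-nonpos}, $o$ extends to a map $B:\gr P\to\Sym^2J$ of degree $d$. By linear algebra, we may take $B$ defined over $K$. Subtract from $H(e_k)$ a lift of $\hat gB(e_k)$ in $\Sym_K^2\Omega_K$. Again (i)--(iv) hold for $d-1$.

\smallskip
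When $d=-2$, the form $\delta_1a_2-\delta_2a_1\in\Omega_K$ has level at most $0$, so it vanishes. By exactness of the Koszul complex, $a_i=\delta_i\varepsilon$ for some $\varepsilon\in D$ of level at most $-2$. Replacing $\alpha$ by $\alpha-\varepsilon$ gives (A).
\end{proof}

\section{Linear differential curves and their quotients}

In this section, we assume that (A) holds. Put $I^+=I+L\alpha$. This is a left ideal, and $\gr I^+=gJ^+$, where $J^+$ is $J$ or $J+Lb$. In particular, $I^+$ is not principal, and its nonzero elements have order greater than $s$.

\begin{prop}\label{prop-connection}
There is a $D$-linear map $H^+:I^+\to\Sym^2D$ such that $\nabla^0=\nabla-H^+$ maps $I^+_r$ into $\Omega_L\otimes I^+_r$ for every $r$. The connection $\nabla^0$ on $I^+$ is flat.
\end{prop}
\begin{proof}
Let $M=\Omega_K+K\alpha$ and $N=(D\otimes D)/(I^+\otimes I^+)$. Since $dK\subset I^+$, the map $M\to N$ induced by $\nabla$ is $D_K$-linear. It extends to a $D$-linear map $h:I^+=L\otimes_KM\to N$. On $I$, the map $h$ is induced by $H-H_\alpha$, so it is symmetric and has degree at most $2s$ there.

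The module $\gr N$ embeds in the free module $\big((S/gJ^+)\otimes S\big)\oplus\big(S\otimes(S/gJ^+)\big)$. So $\delta_1$ raises the order of each nonzero element of $N$ by exactly one. Since $\delta_1\alpha\in I$, it follows that $h$ is symmetric and has degree at most $2s$ on all of $I^+$.

Take a presentation $R^+\to P^+\to I^+$ as in Section 2, and lift $h$ to a map $H^+:P^+\to\Sym^2D$ of degree at most $2s$. Then $H^+(R^+)\subseteq\Sym^2I^+$. If this restriction is nonzero, Lemmas \ref{lm-extend}(2) and \ref{lm-nonpos} allow us to lower its degree by subtracting a map $P^+\to\Sym^2I^+$ of degree at most $2s$. The degrees of nonzero maps on $R^+$ are bounded below, because $R^+$ is finitely generated. So we may assume $H^+(R^+)=0$. Then $H^+$ is defined on $I^+$, and $\nabla^0M\subseteq I^+\otimes I^+$. Hence $\nabla^0I^+\subseteq\Omega_L\otimes I^+$.

Next, filter $D\otimes D$ by the order in the second factor only. Suppose that $H^+$ has degree $t>s$ for this filtration. By (\ref{eq-hom}), its symbol is $j\mapsto j(\eta)\beta$ with $0\ne\beta\in D\otimes S_t$. Let $\theta\in M$ have level $r$ and symbol $gj$. Since $\nabla\theta\in D\otimes D_{r+s}$, the leading part of $-\nabla^0\theta\in I^+\otimes I^+$ is $j(\eta)\beta$. So $\beta\in I^+\otimes S_t$, and $H^+(\theta)$ has total order greater than $s+r+t$. This contradicts the bound $2s+r$. Thus $\nabla^0$ preserves levels.

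The curvature of $\nabla^0$ is a $D$-linear map $I^+\to\Lambda^2\Omega_L\otimes I^+$ which preserves levels. Since $\Lambda^2\Omega_L$ is torsion-free, it vanishes by Lemma \ref{lm-rigid}.
\end{proof}

The linear coordinates supplied by $\nabla^0$ need not belong to $L$. We show that the elements of $K$ are nevertheless rational functions of them.

\begin{prop}\label{prop-embed}
There are a non-principal left ideal $W$ of $D_\ff$ and an embedding $K\subseteq K'=\ff(W)$ with the following property: $\Omega_{K'}=K'\Omega_K+K'\alpha$ for some $\alpha\in\Omega_{K'}$ with $\delta_1\alpha,\delta_2\alpha\in\Omega_K$.
\end{prop}
\begin{proof}
Take $r$ so large that $I^+_r$ generates $I^+$. Choose the origin so that a basis of $I^+_r$ and its connection matrix are regular there. Let $M_0$ be the space of horizontal elements of $\hat I=\LL\otimes I^+$. It is a $D_\ff$-module, because $\nabla^0$ commutes with the $\delta_i$. By flatness, $M_0$ contains a basis of $\hat I_r$ with coefficients in $\oo$. Horizontal elements which are independent over $\ff$ are independent over $\LL$. Hence $\LL\otimes_\ff M_0=\hat I$, and this basis generates $M_0$ over $D_\ff$. The equality respects levels, since $\nabla^0$ does.

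Horizontal forms are closed, because $H^+$ is symmetric. Let $W$ consist of the $w\in\oo$ which vanish at the origin and satisfy $dw\in M_0$. Then $W\cong M_0$ is finitely generated, torsion-free and of rank one over $D_\ff$. So it is isomorphic to a left ideal, which is not principal since $\hat I$ is not. An $\ff$-basis of $W$ is algebraically independent, so $W$ generates a copy $K'$ of $\ff(W)$ in $\LL$. We define the level of $w$ to be that of $dw$.

For $n\ge1$, consider the $D_\ff$-linear map
\[dw\longmapsto\sum\frac{\partial^nw}{\partial u_{\gamma_1}\cdots\partial u_{\gamma_n}}\,du_{\gamma_1}\otimes\cdots\otimes du_{\gamma_n},\]
and extend it $\LL$-linearly to $\hat I$. If it is nonzero, its leading symbol for the total order is $j\mapsto j(\xi^{(1)}+\cdots+\xi^{(n)})\beta$, by (\ref{eq-hom}). An element $w$ of level $r$ involves only the $u_\gamma$ with $|\gamma|\le r+s$. So $\beta$ has degree at most $s$ in each $\xi^{(i)}$, and the map has degree at most $ns$. In other words,
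\[\frac{\partial^nw}{\partial u_{\gamma_1}\cdots\partial u_{\gamma_n}}=0\quad\text{whenever}\quad\sum_i(|\gamma_i|-s)>r.\]
Let $\LL_s$ be the field of fractions of $\ff[[u_\gamma:|\gamma|\le s]]$. It follows that, over $\LL_s$, the element $w$ is a linear form in the $u_\gamma$ with $|\gamma|=r+s$, plus a polynomial in those with $s<|\gamma|<r+s$.

Choose a basis $\mathbf w$ of $W$ compatible with levels. At each level, complete its linear forms to a basis by adding some of the $u_\gamma$, and let $\mathbf z$ be the set of added variables. Then $\LL_s(u_\gamma:|\gamma|>s)=\LL_s(\mathbf w,\mathbf z)$, and $\mathbf w,\mathbf z$ are algebraically independent over $\LL_s$. Express $f\in K$ as a rational function of these variables. Its differential lies in the span of $d\mathbf w$, so its partial derivatives with respect to $\mathbf z$ and to the $u_\gamma$ with $|\gamma|\le s$ vanish. Hence $f\in\ff(\mathbf w)=K'$.

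Finally, $\hat I/\Omega_{K'}=(\LL/K')\otimes_\ff W$ is a torsion-free $D_\ff$-module, and $\delta_i\alpha\in\Omega_{K'}$. So $\alpha\in\Omega_{K'}$. The asserted equality holds because it holds after extending scalars to $\LL$.
\end{proof}

\begin{theorem}\label{th-linear}
In case {\rm(A)}, $K\cong\ff(W)_n$ for a non-principal left ideal $W$ of $D_\ff$ and some $n\ge0$.
\end{theorem}
\begin{proof}
Take $K\subseteq K'=\ff(W)$ as in Proposition \ref{prop-embed}. The transcendence degree of $K'$ over $K$ is at most one. Consider the substitutions $w\mapsto cw+z(w)$, where $c\ne0$ is a constant of $\ee$, $z\in\Hom_{D_\ff}(W,\ee)$, and a basis of $W$ is treated as a set of indeterminates over $\ee$. Let $\Gamma$ be the group of those pairs $(c,z)$ which fix every element of $K$.

We first arrange that $\Gamma$ contains no nonzero translation. If $(1,z)\in\Gamma$, then $K$ is invariant under all integer multiples of $z$, so it is killed by the directional derivative along $z$. The linear forms with this last property are defined by linear equations over $\ff$, and they form a space of dimension at most one. So if $z\neq0$, then $W_1=\ker z$ is a submodule of codimension one, and $K\subseteq\ff(W_1)$ is an algebraic extension. The ideal $W_1$ is not principal, since its symbols have the same greatest common divisor as those of $W$. We replace $W$ by $W_1$ and $\alpha$ by $0$. No translations remain.

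Now $\Gamma$ embeds in the group of nonzero constants, so it is abelian. If $\Gamma\ne1$, it has a unique fixed point $z_0=z/(1-c)$, where $(c,z)$ is any element other than the identity. An $\ff$-isomorphism of $\ff\langle c,z(W)\rangle$ into $\ee$ takes $(c,z)$ to another such element, and hence fixes the values of $z_0$. By Lemma \ref{lm-known}(1), these values lie in $\ff$. After replacing each $w$ by $w-z_0(w)$, the group $\Gamma$ consists of scalars. Let $n$ be its order if it is finite, and let $n=0$ otherwise. The invariants of $\Gamma$ in $K'$ form the field $\ff(W)_n$, so $K\subseteq\ff(W)_n$.

For the reverse inclusion, let $\phi:K'\to\ee$ be a differential $K$-isomorphism. Let $\bar\Omega$ be $\Omega_\ee$ modulo its torsion submodule. The maps $w\mapsto dw$ and $w\mapsto d\phi(w)$ give two embeddings of $\ee\otimes_\ff W$ in $\bar\Omega$. Their images are $\ee\Omega_K+\ee\alpha$ and $\ee\Omega_K+\ee\phi(\alpha)$. These coincide, since $\phi(\alpha)-\alpha$ is killed by the $\delta_i$. By Lemma \ref{lm-rigid}, there is a constant $c\ne0$ such that $d\phi(w)=c\,dw$ in $\bar\Omega$ for all $w$.

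Put $z(w)=\phi(w)-cw$. The map $z$ is $D_\ff$-linear, and each $dz(w)$ is a torsion element. So $\mathcal G=\ff\langle c,z(W)\rangle$ is differentially algebraic over $\ff$. The torsion-free module $\ee\otimes_{K'}\Omega_{K'}$ meets $\ee\otimes_{\mathcal G}\Omega_{\mathcal G}$ trivially, so a basis of $W$ remains algebraically independent over $\mathcal G$. Therefore $(c,z)\in\Gamma$, and $\phi$ fixes $\ff(W)_n$. Lemma \ref{lm-known}(1) completes the proof.
\end{proof}

\section{The Schwarzian curve}

In this section, we assume that (B) holds, so that $J=(\ell)+\mm^3$. We write $\delta=\delta_1$.

\begin{lemma}\label{lm-slope}
The polynomial $g$ is proportional to an element of $L_s[\xi]$. We may take $\ell=\xi_2-p\xi_1$, where $p\in K$ and $dp$ is nonzero of level one.
\end{lemma}
\begin{proof}
Let $\theta=\pi(z)$ have symbol $gj$, where $z\in P_K$ and $\theta$ both have level $r$. Then $\nabla\theta-H(z)\in I\otimes I_r$. Take the part of order $r+s$ in the second factor. For $\nabla\theta$, this part is $d(gj)\in D\otimes S$, where $d$ acts on coefficients. So
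\begin{equation}\label{eq-dg}
d(gj)\equiv\big(\text{the part of }\hat gB(z)\text{ of bidegree }(s+1,r+s)\big)\pmod{D_s\otimes S+I\otimes gJ}.
\end{equation}
For $j=\xi_1^3$ and $j=\xi_2^3$, this shows that $g$ divides $j\,dg$ in $(D/D_s)\otimes S$. Hence $dg\in(D/D_s)\otimes g$, so the ratios of the coefficients of $g$ lie in $L_s$.

Suppose $\ell=\xi_2-p\xi_1$, and take $j=\ell$. By boundedness and (\ref{eq-b}), $B(z)$ is $b\odot\ell$ plus a multiple of $\ell\otimes\ell$. Write $b\equiv c\xi_1\pmod\ell$, with $0\ne c\in K$. In (\ref{eq-dg}), divide the second factor by $g$ and reduce it modulo $\ell$. This gives $dp+c\theta\in D_s\cap I=0$. If $\ell$ were proportional to $\xi_1$, the same argument with the indices exchanged and $p=0$ would give $c\theta=0$, which is impossible.
\end{proof}

Choose $\tau\in\Omega_K$ of level three with $\ell\,\sigma(\tau)=\xi_1^3\sigma(dp)$. Since $J=(\ell,\xi_1^3)$, the forms $\delta^i\tau$ and $\delta^\gamma dp$ are a basis of $\Omega_K$. So $(\delta_2-p\delta-a)\tau=A\,dp$, where $a\in K$ and $A\in D_K$ has symbol $\xi_1^3$. Divide $A$ on the left by $\delta_2-p\delta-a$, and subtract from $\tau$ the quotient applied to $dp$. We obtain
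\begin{equation}\label{eq-relation}
(\delta_2-p\delta-a)\tau=A\,dp,\qquad A\in K[\delta]\text{ monic of order }3.
\end{equation}

Regard $\tau$ and $dp$ as polynomials in $\delta_2$ with left coefficients in $L[\delta]$, and let $N$ be the degree of $\tau$. By (\ref{eq-relation}), $dp$ has degree $N+1$. If $G\in L[\delta]$ is its leading coefficient, then that of $\tau$ is $AG$. Let $t$ be the order of $G$.

Order the $du_\gamma$ lexicographically, comparing the exponents of $\delta_2$ first. The elements of our basis have distinct leading terms, and that of $\tau$ is the least. So Lemma \ref{lm-integrable} gives $\tau\wedge d\tau=0$. Choose the origin so that the coefficients in (\ref{eq-relation}) are regular there, and so that $\tau,\delta\tau,dp,\dots,\delta^3dp$ are regular and independent there. By the Frobenius theorem, $dq=\mu\tau$ for some $q\in\oo$ and some unit $\mu\in\oo$. Then (\ref{eq-relation}) integrates to
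\begin{equation}\label{eq-C}
q_y=pq_x+C(q,p,p_x,p_{xx},p_{xxx}),\qquad\mu A=\sum_{i=0}^3C_i\delta^i+q_x.
\end{equation}
Here $C$ is a power series over $\ff$, centered at the values of its arguments at the origin, and $C_i=\partial C/\partial(\delta^ip)$.

To determine $C$, let $f,h$ be indeterminates for $\delta$ with $f_y=h_y=0$. A \emph{bilinear expression} is a finite sum $\sum c_{ij}\,\delta^if\,\delta^jh$ over $\LL$. Its \emph{leading symbol} is the part of $\sum c_{ij}\xi^i\eta^j$ of highest total degree; in the rest of this section, $\xi$ and $\eta$ without subscripts are single variables. Applying $A$ to a bilinear expression multiplies its leading symbol by $(\xi+\eta)^3$.

\begin{lemma}\label{lm-division}
Let $U,T$ be bilinear expressions with $U(Gf,Gh)=A(T(f,h))$. Then $T(f,h)=T_0(Gf,Gh)$ and $U=AT_0$ for a bilinear expression $T_0$.
\end{lemma}
\begin{proof}
Since $\xi^t\eta^t$ and $(\xi+\eta)^3$ are coprime, $\xi^t\eta^t$ divides the leading symbol of $T$. Subtract from $T$ an expression $T_1(Gf,Gh)$ with the same leading symbol, subtract $AT_1$ from $U$, and use induction on the degree.
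\end{proof}

\begin{prop}\label{prop-equation}
There is $q\in K$ with $dq=\tau$ and $A=\delta^3+2q\delta+q_x$, and $(p,q)$ satisfies {\rm(\ref{eq-schwarz})}.
\end{prop}
\begin{proof}
Let $Z_f^i=\sum_k(\delta^kf)\,\partial/\partial u_{(k,i)}$ for $i\ge0$, and let $Z_f^{-1}=0$. These derivations commute with each other and with $\delta$, and $[Z_f^i,\delta_2]=Z_f^{i-1}$. Put $\varphi=Gf$ and $\psi=Gh$. Then
\[Z^{N+1}_fq=0,\qquad Z_f^{N+1}p=\varphi,\qquad Z_f^Nq=\mu A\varphi.\]
Each of the following steps uses one commutation relation.

\smallskip\noindent\emph{Step 1: $C$ is affine in $p$ and its derivatives.}
The equality $Z_f^{N+1}Z_h^Nq=0$ reads
\[\sum C_{ij}\,\delta^i\varphi\,\delta^j\psi+\mu A\big((Z_f^{N+1}G)h\big)=0,\]
where the $C_{ij}$ are the second partial derivatives. The sum has order at most three in each argument. By Lemma \ref{lm-division}, it equals $\mu A(c\varphi\psi)$ for some $c\in\LL$, identically in $\varphi$ and $\psi$. Hence $c=C_{30}/C_3$ is a power series in the arguments of $C$, and
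\[C_{00}=\sum_iC_i\delta^ic+q_xc.\]
The $\delta^ip$ and $\delta^iq$ have independent differentials, so this is an identity in these variables. If $c$ depended on $q$, then $q_{xxx}$ would occur in $C_3\delta^3c$ and nowhere else. If the highest derivative of $p$ in $c$ were $\delta^kp$ with $k\ge1$, the same would hold for $\delta^{k+3}p$. So $c$ depends only on $p$, and the coefficient of $q_x$ gives $c=0$. Therefore
\[C=\sum_{i=0}^3a_i(q)\delta^ip+F(q),\qquad a_3=\mu.\]
Replacing $q$ by a primitive of $dq/a_3(q)$ preserves this form of the equation. We may thus assume $\mu=1$, so that $dq=\tau$ and $A=\delta^3+a_2\delta^2+a_1\delta+a_0+q_x$.

\smallskip\noindent\emph{Step 2: the operator $A$.}
Let a prime denote $\partial/\partial q$. The variation of $A$ in the direction $\chi$ is
\[A'[\chi]\psi=(a_2'\psi_{xx}+a_1'\psi_x+a_0'\psi)\chi+\psi\chi_x.\]
Write $Z=Z^N$ and $T(f,h)=(Z_fG)h$. The equality $Z_fZ_hq=Z_hZ_fq$ reads
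\[A'[A\varphi]\psi-A'[A\psi]\varphi=A\big(T(h,f)-T(f,h)\big).\]
The left side has order four in $\varphi$, with top term $\psi\,\delta^4\varphi$. Lemma \ref{lm-division} and antisymmetry give
\begin{gather}
T(h,f)-T(f,h)=\varphi_x\psi-\varphi\psi_x,\label{eq-T}\\
A'[A\varphi]\psi-A'[A\psi]\varphi=A(\varphi_x\psi-\varphi\psi_x),\label{eq-vir}
\end{gather}
and (\ref{eq-vir}) holds identically in $\varphi,\psi$. Put $[i,j]=\delta^i\psi\,\delta^j\varphi-\delta^i\varphi\,\delta^j\psi$ and $\tilde a=a_0+q_x$. The left side of (\ref{eq-vir}) is
\begin{align*}
&[0,4]+a_2[0,3]+(\delta a_2+a_1)[0,2]+(\delta a_1+\tilde a)[0,1]+a_2'\big([2,3]-a_1[1,2]-\tilde a[0,2]\big)\\
&\qquad+a_1'\big([1,3]+a_2[1,2]-\tilde a[0,1]\big)+a_0'\big([0,3]+a_2[0,2]+a_1[0,1]\big),
\end{align*}
and the right side is
\[[0,4]+2[1,3]+a_2\big([0,3]+[1,2]\big)+a_1[0,2]+\tilde a[0,1].\]
Comparing the coefficients of $[2,3]$, $[1,3]$, $[1,2]$, $[0,3]$ and $[0,1]$ in turn, we get
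\[a_2'=0,\qquad a_1'=2,\qquad a_2=0,\qquad a_0'=0,\qquad\delta a_1=2\tilde a.\]
Replace $q$ by $a_1/2$, which differs from it by an element of $\ff$. Then $A=\delta^3+2q\delta+q_x$ and $q_y=Ap+F(q)$ for a new series $F$. Also $q\in K$, because $A\in K[\delta]$. From now on, $A'[\chi]\psi=2\chi\psi_x+\chi_x\psi$.

\smallskip\noindent\emph{Step 3: $F=0$.}
Write $Y=Z^{N-1}$. We have
\[Y_fq=Z_f(q_y)-\delta_2Z_fq=A'[A\varphi]p+A(Z_fp)+F'A\varphi-A'[Ap+F]\varphi-A\varphi_y.\]
By (\ref{eq-vir}) with $\psi=p$, this gives $Y_fq=\mathcal R\varphi+A\chi_f$, where $\chi_f$ is a linear expression in $f$ and
\begin{align*}
\mathcal R\varphi&=F'A\varphi-A(F'\varphi)-A'[F]\varphi\\
&=-3(\delta F')\varphi_{xx}-(3\delta^2F'+2F)\varphi_x-(\delta^3F'+2q\,\delta F'+\delta F)\varphi.
\end{align*}
Now expand $Z_fY_hq=Y_hZ_fq$ modulo the image of $A$. The terms containing $\chi_h$ cancel by (\ref{eq-vir}), so
\[\Theta=(Z_f\mathcal R)\psi+\mathcal R\big(T(f,h)\big)-A'[\mathcal R\psi]\varphi\]
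is the image under $A$ of a bilinear expression. In particular, its leading symbol vanishes at $\eta=-\xi$.

We compute this symbol, omitting the common factor which is the leading symbol of $\varphi\psi$. By (\ref{eq-T}), $T(f,h)+\varphi_x\psi$ is symmetric. It has order at most $t$ in $h$, hence in $f$ as well. So $T$ contributes the factor $-\xi$, and the last two terms of $\Theta$ have degree at most three. Recall that $Z_fq=A\varphi$. If $F\ne0$, there are three cases:
\[\begin{array}{lll}
\text{case}&\text{leading symbol of }\Theta&\text{value at }\eta=-\xi\\[2pt]
F''\ne0&-F''\,(3\xi^4\eta^2+3\xi^5\eta+\xi^6)&-F''\xi^6\\
F''=0,\ F'\ne0&-F'\,(2\xi^3\eta+\xi^4)&F'\xi^4\\
F'=0,\ F\ne0&2F\,(\xi^2+3\xi\eta+\eta^2)&-2F\xi^2
\end{array}\]
The first two symbols come from $(Z_f\mathcal R)\psi$. In the third case, $\mathcal R=-2F\delta-F_x$ and $Z_f\mathcal R=0$. None of the three values vanishes, so $F=0$.
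\end{proof}

\begin{theorem}\label{th-schwarz}
In case {\rm(B)}, $K$ is isomorphic to the function field of the Schwarzian curve.
\end{theorem}
\begin{proof}
Let $K_0=\ff\langle p,q\rangle\subseteq K$. By Proposition \ref{prop-equation}, the field $K_0$ is generated by the $\delta^\gamma p$ and the $\delta_1^iq$, whose differentials form a basis of $\Omega_K$. So $K_0$ is the function field of (\ref{eq-schwarz}), and $K$ is algebraic over $K_0$. It suffices to prove that $L$ is purely transcendental over $K_0$.

By Lemma \ref{lm-slope}, $p\in L_{s+1}$, and $\sigma(dp)$ is proportional to $(\xi_2-p\xi_1)g_1$ with $g_1\in L_s[\xi_1,\xi_2]$. Let $y_i$ be the linear form in the $u_\gamma$, $|\gamma|=s+1$, whose coefficients are those of $\xi_ig_1$. Then
\[p\in L_s(y_1,y_2)\setminus L_s,\qquad\frac{\partial p}{\partial y_1}+p\frac{\partial p}{\partial y_2}=0.\]
So $p$ is constant on the line of slope $p$ through a general point of the $(y_1,y_2)$-plane. These lines form a curve in the dual plane. Only one of them passes through a general point, so they form a pencil. Their slopes vary, and therefore $p=(y_2-c_2)/(y_1-c_1)$ with $c_1,c_2\in L_s$. Thus $p$ belongs to an algebraically independent generating set of $L_{s+1}$ over $L_s$.

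For $r\ge2$, consider those $\delta^\gamma p$ and $\delta_1^iq$ whose differentials have level $r$. Their symbols are linearly independent and have coefficients in $L_{s+1}$. So they are affine functions over $L_{r+s-1}$ of the $u_\gamma$ with $|\gamma|=r+s$, with independent linear parts. They therefore belong to an algebraically independent generating set of $L_{r+s}$ over $L_{r+s-1}$. Taking the union over $r$ proves the claim.
\end{proof}

\section{The classification of unirational differential curves}

We can now prove the main theorem.

\begin{theorem}\label{th-main}
Let $\ff$ be a field of characteristic $0$ with two commuting derivations which are linearly independent over $\ff$. Every differential field $K$ with $\ff\subsetneq K\subseteq\ff\langle u\rangle$ is isomorphic over $\ff$ to a field of exactly one of the following types:
\begin{enumerate}
\item[\rm(I)] $\ff\langle v\rangle$;
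\item[\rm(II)] $\ff(W)_n$, where $W$ is a non-principal left ideal of $\ff[\delta_1,\delta_2]$ and $n\ge0$;
\item[\rm(III)] the function field of the curve $q_y=p_{xxx}+2qp_x+q_xp$.
\end{enumerate}
Conversely, all these fields are function fields of unirational differential curves.
\end{theorem}
\begin{proof}
Theorems \ref{th-dichotomy}, \ref{th-linear} and \ref{th-schwarz} show that $K$ has one of these types, and Example \ref{ex-models} gives the converse.

The invariant $J_K$ of Lemma \ref{lm-symbol} separates the types. For type (I), it is the unit ideal. For type (II), it has codimension at most one in a proper graded ideal defined over $\ff$, namely the one attached to $W$. For type (III), it is $(\xi_2-p\xi_1,\xi_1^3)$. Any graded ideal containing this one with codimension at most one has its linear part spanned by $\xi_2-p\xi_1$, and so is not defined over $\ff$.
\end{proof}

For one derivation, the parameter of a proper parametrization is a function of the point. For two derivations, the following substitute holds.

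\begin{cor}\label{cor-mobius}
Every unirational differential curve over $\ff$ has a parametrization $K\subseteq\ff\langle v\rangle$ with the following property. Each differential $K$-isomorphism of $\ff\langle v\rangle$ into $\ee$ sends $v$ to $(av+b)/(cv+d)$, where $a,b,c,d$ are differentially algebraic over $\ff$. In particular, $K$ is the field of invariants in $\ff\langle v\rangle$ of a group of M\"obius transformations over $\ee$.
\end{cor}
\begin{proof}
Type (I) is trivial. For the other types, use the parametrizations of Example \ref{ex-models}, and let $v'$ be the image of $v$.

For type (II), the ratio $c=Pv'/Pv$ is the same for all nonzero $P\in W$. Comparing $P$ with $\delta_iP$ shows that $c$ is constant. So $v'-cv$ is annihilated by $W$, and is differentially algebraic over $\ff$.

For type (III), $v$ and $v'$ have the same Schwarzian derivative. So $v'=(av+b)/(cv+d)$, where the coefficients are killed by $\delta_1$ and one of them is $1$. The derivation $\delta_2-p\delta_1$ kills $v$ and $v'$. Applying it gives
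\[(a_yv+b_y)(cv+d)=(av+b)(c_yv+d_y).\]
As $v$ is transcendental over the constants of $\delta_1$, it follows that $a,b,c,d$ are constants.

The last assertion follows from Lemma \ref{lm-known}(1), since $v$ remains differentially transcendental over $\ff\langle a,b,c,d\rangle$.
\end{proof}

The number of derivations in this corollary cannot be increased.

\begin{prop}\label{prop-three}
For three derivations, the field $K=\ff\langle p_1,p_2\rangle$ with $p_i=\delta_iu/\delta_3u$ has no parametrization whose $K$-isomorphisms all have the form given in Corollary \ref{cor-mobius}.
\end{prop}
\begin{proof}
The first paragraph of the proof of Lemma \ref{lm-symbol} defines the invariant $J_K$ for any number of derivations. The $p_i$ do not change when $u$ is replaced by $u+\varepsilon u^k$ with $\varepsilon$ constant. So every element of $\Omega_K$, regarded as an operator, annihilates all powers of $u$. Its symbol therefore vanishes at $(\delta_1u,\delta_2u,\delta_3u)$. The symbols of $dp_1$ and $dp_2$ are coprime, so $J_K$ vanishes at $(p_1:p_2:1)$. Hence this point lies on the characteristic variety of $\Omega_{\ff\langle v\rangle/K}$ for every parametrization $K\subseteq\ff\langle v\rangle$.

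Let $v'$ be a $K$-conjugate of $v$ such that $\ff\langle v'\rangle$ and $\ff\langle v\rangle$ are algebraically disjoint over $K$. Then the point also lies on the characteristic variety of $\Omega_{\ff\langle v,v'\rangle/\ff\langle v\rangle}$. Suppose $v'\in\mathcal G\langle v\rangle$, where $\mathcal G$ is finitely generated and differentially algebraic over $\ff$. After extension of scalars, this module is a subquotient of the torsion module $\Omega_{\mathcal G}$. So $(p_1:p_2:1)$ lies on a proper subvariety of the projective plane defined over $\mathcal G$. This is impossible, because $\ff\langle v\rangle$ and $\mathcal G$ are algebraically disjoint over $\ff$, and $p_1,p_2$ are algebraically independent over $\ff$.
\end{proof}

We return to two derivations. Call $K$ \emph{stably rational} if $K\langle t_1,\dots,t_k\rangle\cong\ff\langle v_0,\dots,v_k\rangle$ for some $k$, where the $t_i$ and the $v_i$ are differential indeterminates.

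\begin{cor}\label{cor-stable}
A unirational differential curve is stably rational if and only if it has type {\rm(I)}, or has type {\rm(II)} with $n\ge1$ and $W$ projective.
\end{cor}
\begin{proof}
If $K$ is stably rational, then $\Omega_K$ is projective, by faithful flatness. We have $\Ext^1_D(X,D)=0$ for finite-dimensional $D$-modules $X$. So a projective module is never a proper submodule of finite codimension in a torsion-free module. After extension of scalars, this excludes type (III), and type (II) with $n=0$. If $n\ge1$, then $\Omega_K$ and $W$ become isomorphic over $\ff(W)$, so $W$ is projective.

Conversely, $W$ has a free resolution of length one, as in Section 2. If $W$ is projective, then $W\oplus D_\ff^k\cong D_\ff^{k+1}$ for some $k$. Taking the $w_1t_i$ as generators of the new summands, we obtain
\[\ff(W)_n\langle t_1,\dots,t_k\rangle=\ff(W\oplus D_\ff^k)_n\cong\ff\langle v_0^n,v_1/v_0,\dots,v_k/v_0\rangle.\qedhere\]
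\end{proof}

\begin{example}
(1) Let $\ff=\mathbb Q(x,y)$, and consider the curve $a_x+b_y+xb=0$. Its module is projective of rank one, because $\delta_1(\delta_2+x)-(\delta_2+x)\delta_1=1$. Its ideal $J$ is $\mm$. So this curve is stably rational but not rational.

(2) For $\lambda\in\mathbb Q$ and $c\in\ff$, the curve
\[q_y=p_{xxx}+\lambda qp_x+q_xp+c\]
is unirational only when $\lambda=2$ and $c=0$. Indeed, any parametrization has $J=(\xi_2-p\xi_1,\xi_1^3)$, so case (B) holds. In (\ref{eq-relation}) we may take $\tau=dq$ and $A=\delta^3+\lambda q\delta+q_x$. By Proposition \ref{prop-equation}, $\lambda q/2$ has differential $dq$, and $(p,\lambda q/2)$ satisfies (\ref{eq-schwarz}).
\end{example}

\section{Problems for further study}

The classification for three or more derivations is not settled here. Proposition \ref{prop-three} shows that pseudogroups larger than the M\"obius group must appear. We expect every unirational differential curve to be a quotient of the line by a Lie pseudogroup of point transformations fixing the independent variables. The main obstacle to extending our proof is that $S/J$ may then be infinite-dimensional, whereas Lemmas \ref{lm-lie} and \ref{lm-trace} use its finite dimension.

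It also remains to make Theorem \ref{th-main} effective for implicitly given curves, and to decide when two fields of type (II) are isomorphic.

\end{document}
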